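\documentclass[12pt,a4paper]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}_{\mathbf{c}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}_X}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Representations of very non-standard quantum $\so(2N-1)$]{A short classification of the representations of very non-standard quantum $\so(2N-1)$}
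\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kolb and Stephens' classification of the finite dimensional simple modules over the coideal subalgebra $\cB\subset U_q(\so(2N))$ of type $DII$. As in their theorem, the ground field is arbitrary and $q$ is not a root of unity. Simple $U_q(\so(2N))$-modules restrict to projective objects in truncated categories of $\cB$-modules, and we split the simple $\cB$-modules off these restrictions one at a time. The same induction proves complete reducibility in type $\one$ and Weyl's character formula over any field. Kolb and Stephens obtained these two statements in characteristic zero for transcendental $q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Orthogonal Gelfand--Tsetlin bases come from multiplicity free restriction along the chain $\so(2N-2)\subset\so(2N-1)\subset\so(2N)$. The outer terms have Drinfeld--Jimbo quantisations $\cM\subset U$, but $U_q(\so(2N-1))$ does not fit between them. Its place is taken by the quantum symmetric pair (QSP) coideal subalgebra $\cB$ of type $DII$, see \cite{NS95}, \cite{Let99}, \cite{Kol14}. The resulting chain is
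\begin{align*}
 U_q(\so(2N-2))=\cM\subset\cB\subset U=U_q(\so(2N)).
\end{align*}
S.~Kolb and J.~Stephens call $\cB$ very non-standard quantum $\so(2N-1)$. Their main theorem \cite[Theorem B]{KS} says that its finite dimensional simple modules of type $\one$ are parametrised by the set $P^+_{2N-1}$ of dominant integral weights of $\so(2N-1)$. It holds over any field $k$ if $q\in k^\times$ is not a root of unity. The purpose of this paper is to give a simpler proof.

\subsection{Highest weight theory for QSP-coideal subalgebras}
Classifications of finite dimensional modules over QSP-coideal subalgebras usually proceed through Verma modules, see \cite{Mol06}, \cite{Wen20}, \cite{Wat21}, \cite{HW26}. This is also the route of \cite{KS}. There one first constructs root vectors and a PBW basis for $\cB$. Dominance of highest weights comes from an explicit commutator calculation, which yields an action of $U_q(\mathfrak{sl}(2))$ for the short simple root on a subspace of each module. Finite dimensionality requires homomorphisms of Verma modules, a further submodule which has to be proved proper, and a filtered-graded argument.

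Characters and complete reducibility are then obtained in \cite[Theorem C]{KS} by specialisation, so only for $\mathrm{char}(k)=0$ and $q$ transcendental over $\Q$. The last remark of \cite{KS} derives finite dimensionality in a second way, from \cite{Wat21}. That argument is subject to the same restriction on $k$ and $q$, and it still needs the triangular decomposition of $\cB$.

\subsection{Results}
We work with the restrictions of simple $U$-modules instead. Let $\cC_m$ be the category of finite dimensional $\cB$-modules of type $\one$ whose weights have first coordinate in $m-\N_0$. The simple $U$-module $V(m;\nu)$ of highest weight $(m,\nu_1,\dots,\nu_{N-1})$ represents the functor on $\cC_m$ which takes $\cM$-highest weight vectors of weight $\nu$. Hence it is projective in $\cC_m$.

Now let $\lambda\in P^+_{2N-1}$, and suppose that the simple modules for all larger weights have been constructed and are projective in $\cC_m$. Splitting them off $V(m;\lambda)$ leaves a projective module $R$. By the classical branching rules, $R$ has the Weyl character of highest weight $\lambda$. The line $R_\lambda$ generates $R$ and lies in every nonzero submodule, so $R$ is simple. This induction reproves \cite[Theorem B]{KS}.

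\medskip

\noindent{\bf Theorem A.} (Theorem \ref{thm:main}, Proposition \ref{prop:Verma})
\textit{Let $k$ be any field and let $q\in k^\times$ not be a root of unity. For $\lambda\in P^+_{2N-1}$ the Verma module $M(\lambda)$ of $\cB$ has a unique simple quotient $L(\lambda)$, and this quotient is finite dimensional. The map $\lambda\mapsto L(\lambda)$ is a bijection from $P^+_{2N-1}$ onto the set of isomorphism classes of finite dimensional simple $\cB$-modules of type $\one$.}

\medskip

Verma modules appear only at the very end, to match our modules with those of \cite{KS}. With no further work, the induction also removes the restriction on $k$ and $q$ from the semisimplicity and the character formula in \cite[Theorem C]{KS}.

\medskip

\noindent{\bf Theorem B.} (Theorem \ref{thm:main})
\textit{Under the same assumptions, every finite dimensional $\cB$-module of type $\one$ is semisimple, and the character of $L(\lambda)$ is given by Weyl's formula. Restriction from $U$ to $\cB$ and from $\cB$ to $\cM$ follows the classical interlacing rules.}

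\medskip

We quote no result about $\cB$. The inputs are the classical branching rules and standard facts on Drinfeld--Jimbo algebras, including their complete reducibility and character formula over an arbitrary field. These are stated in Sections \ref{sec:branching} and \ref{sec:prelim}.

\subsection{Relation to recent work}
Several ingredients are known in characteristic zero, and we prove them here in the generality we need. Lemma \ref{lem:Serre} is a weak form of G.~Letzter's relations \cite[Theorem 7.1]{Let03}, and Lemma \ref{lem:cyclic}(1) is a familiar consequence of her quantum Iwasawa decomposition. The presentation of $V(m;\nu)$ behind Proposition \ref{prop:proj} is due to B.~Kostant \cite{Kos04} in the classical case and to H.~Watanabe in the quantum case, see \cite{Wat25}. Kolb and S.~Meereboer use it to compute homomorphism spaces for general quantum symmetric pairs over extensions of $\Q(q)$ \cite[Proposition A, Theorem B]{KM26}. Proposition \ref{prop:proj} is their formula in type $DII$, over any field and with an explicit stable range. The dimension estimate in its proof is the filtered-graded argument of \cite[Section 5.8]{KS}.

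In type $DII$, both \cite{KM26} and the work \cite{Wat26} on Gelfand--Tsetlin patterns take the classification from \cite{KS}. What appears to be new here is the induction in Section \ref{sec:classification}, which derives the classification from projectivity and Lemma \ref{lem:cyclic}.

\section{The chain $\so(2N-2)\subset\so(2N-1)\subset\so(2N)$}\label{sec:branching}
We choose coordinates suited to all three Lie algebras and record the two character identities which drive the induction.

\subsection{Roots and weights}
Fix $N\ge3$ and put $n=N-1$, $I=\{1,\dots,N\}$ and $X=I\setminus\{1\}$. Let $\vep_0,\dots,\vep_n$ be an orthonormal basis of $\R^N$. As simple roots of $\so(2N)$ we take
\begin{align*}
 \alpha_i=\vep_{i-1}-\vep_i\quad(1\le i\le n),\qquad \alpha_N=\vep_{n-1}+\vep_n.
\end{align*}
Identify $\R^n$ with the span of $\vep_1,\dots,\vep_n$. The $\alpha_j$ with $j\in X$ are the simple roots of $\so(2N-2)$. The positive roots of $\so(2N-1)$ are $\vep_i$ for $1\le i\le n$ and $\vep_i\pm\vep_j$ for $1\le i<j\le n$. These two Lie algebras share the weight lattice $P=\Z^n\cup(\frac12+\Z)^n$, and their dominant weights are
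\begin{align*}
 P^+_{2N-1}&=\{\lambda\in P\mid\lambda_1\ge\dots\ge\lambda_n\ge0\},\\
 P^+_{2N-2}&=\{\nu\in P\mid\nu_1\ge\dots\ge\nu_{n-1}\ge|\nu_n|\}.
\end{align*}
Note that $P^+_{2N-1}\subset P^+_{2N-2}$. For $m\in\frac12\N_0$ let
\begin{align*}
 P(m)=\{\kappa\in P\mid m-\kappa_1\in\N_0\}.
\end{align*}
The dominant integral weights of $\so(2N)$ are the weights $(m;\nu)=m\vep_0+\nu$ with $\nu\in P^+_{2N-2}\cap P(m)$.

\subsection{The branching rules}
For $\lambda\in P^+_{2N-1}$ and $\nu\in P^+_{2N-2}$ write $\lambda\downarrow\nu$ if $\lambda-\nu\in\Z^n$ and
\begin{align*}
 \lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\dots\ge\nu_{n-1}\ge\lambda_n\ge|\nu_n|.
\end{align*}
Put $\Lambda(m,\nu)=\{\lambda\in P^+_{2N-1}\cap P(m)\mid\lambda\downarrow\nu\}$. Let $\chi_\lambda,\psi_\nu\in\Z[P]$ be the irreducible characters of $\so(2N-1)$ and $\so(2N-2)$ of highest weights $\lambda$ and $\nu$. Let $\phi_{m,\nu}\in\Z[P]$ arise from the irreducible character of $\so(2N)$ of highest weight $(m;\nu)$ by deleting the $\vep_0$-coordinate of each weight. The classical branching rules \cite[Section 8.1]{GW09} state that
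\begin{align}\label{eq:branching}
 \chi_\lambda=\sum_{\nu:\,\lambda\downarrow\nu}\psi_\nu,\qquad\qquad
 \phi_{m,\nu}=\sum_{\lambda\in\Lambda(m,\nu)}\chi_\lambda.
\end{align}
The point for us is that the same relation $\lambda\downarrow\nu$ governs both sums.

\section{The algebra $\cB$}
After recalling what we need about quantum groups, we show that the generators of $\cB$ satisfy the quantum Serre relations up to terms of lower order. This is the only substantial calculation in the paper.

\subsection{Background on quantum groups}\label{sec:prelim}
Let $k$ be a field and let $q\in k^\times$ not be a root of unity. Write $[2]=q+q^{-1}$ and $[x,y]_z=xy-zyx$. Let $U=U_q(\so(2N))$ be the $k$-algebra with generators $E_i,F_i,K_i^{\pm1}$ for $i\in I$ defined in \cite[4.3]{Jan96}. It has a triangular decomposition $U\cong U^-\otimes U^0\otimes U^+$. For $i\neq j$ put
\begin{align*}
 S_{ij}(x,y)=\begin{cases}xy-yx&\text{if }(\alpha_i,\alpha_j)=0,\\
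 x^2y-[2]xyx+yx^2&\text{if }(\alpha_i,\alpha_j)=-1.\end{cases}
\end{align*}
The Serre relations $S_{ij}(F_i,F_j)=0$ are defining relations for $U^-$, and likewise for $U^+$ \cite[4.21]{Jan96}. The elements $E_j,F_j,K_j^{\pm1}$ with $j\in X$ generate the subalgebra $\cM\cong U_q(\so(2N-2))$. We set $\cM^+=\cM\cap U^+$.

A module is of type $\one$ if it is spanned by weight vectors, on which each $K_i$ acts by $q^{(\mu,\alpha_i)}$ for some integral weight $\mu$. We use the following theorem for both $U$ and $\cM$.

\begin{thm}\label{thm:DJ}
Every finite dimensional module of type $\one$ is a direct sum of simple highest weight modules $V(\mu)$ with $\mu$ dominant integral. The character of $V(\mu)$ is given by Weyl's formula, and as a $U^-$-module
\begin{align}\label{eq:presentation}
 V(\mu)\cong U^-\Big/\sum_iU^-F_i^{(\mu,\alpha_i)+1}.
\end{align}
\end{thm}

For transcendental $q$ in characteristic zero this is \cite[5.9, 5.15, 5.17]{Jan96}. For general $k$ and $q$, the character formula for finite dimensional highest weight modules is due to Andersen, Polo and Wen \cite{APW91}; see \cite{Tan15} for a proof over any field. It implies that all such modules are simple, and the other two assertions follow as in \cite[5.9, 5.17]{Jan96}.

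Let $T_i$ be Lusztig's automorphisms, normalised as in \cite[8.14]{Jan96}. They satisfy $T_i(E_i)=-F_iK_i$, $T_i(F_i)=-K_i^{-1}E_i$ and $T_i(K_i)=K_i^{-1}$. If $(\alpha_i,\alpha_j)=0$ then $T_i$ fixes $E_j$ and $F_j$. If $(\alpha_i,\alpha_j)=-1$ then
\begin{align}\label{eq:Tij}
 T_i(E_j)=[E_i,E_j]_{q^{-1}}=T_j^{-1}(E_i),\qquad T_i(F_j)=[F_j,F_i]_q.
\end{align}
Let $w$ be an element of the Weyl group. By \cite[8.20]{Jan96}, $T_w(E_i)\in U^+$ if $w\alpha_i$ is positive, and $T_w$ maps $E_i,F_i,K_i$ to $E_j,F_j,K_j$ if $w\alpha_i=\alpha_j$. Let $W_X$ be the subgroup generated by the reflections $s_j$ with $j\in X$. We need one special case of \cite[8.26]{Jan96}.

\begin{lem}\label{lem:commutator}
If $w\in W_X$ and $w\alpha_1\neq\alpha_1$, then $[T_w(E_1),F_1]\in\cM K_1$.
\end{lem}

\begin{proof}
The element $u=T_w(E_1)\in U^+$ is a combination of monomials containing $E_1$ exactly once. Hence $[u,F_1]=xK_1+yK_1^{-1}$ with $x,y\in\cM^+$. Apply $T_1$ to this equation. Since $s_1w\alpha_1$ is positive, $T_1(u)=T_{s_1w}(E_1)$ lies in $U^+$, so the left side lands in $U^+K_1^{-1}$. The right side becomes $T_1(x)K_1^{-1}+T_1(y)K_1$ with $T_1(x),T_1(y)\in U^+$. The triangular decomposition gives $y=0$.
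\end{proof}

\subsection{The coideal subalgebra and its weight modules}
Let $w_X\in W_X$ be the longest element and put $T=T_{w_X}$. Fix $c_1\in k^\times$. As in \cite{KS}, the algebra $\cB\subset U$ is generated by $\cM$ and
\begin{align*}
 B_1=F_1-c_1G,\qquad\text{where }G=T(E_1)K_1^{-1}.
\end{align*}
We also write $B_j=F_j$ for $j\in X$. Since $w_X$ fixes $\vep_0$ and negates $\vep_1$, the elements $F_1$ and $G$ have weights $-\vep_0+\vep_1$ and $\vep_0+\vep_1$.

A $\cB$-module $V$ is of type $\one$ if it is so as an $\cM$-module, that is, if
\begin{align*}
 V=\bigoplus_{\kappa\in P}V_\kappa,\qquad V_\kappa=\{v\in V\mid K_jv=q^{(\kappa,\alpha_j)}v\text{ for all }j\in X\}.
\end{align*}
Weights and characters of $\cB$-modules refer to this decomposition. We have
\begin{align}\label{eq:B1weight}
 B_1V_\kappa\subset V_{\kappa+\vep_1}.
\end{align}
We write $V_\nu^+=\{v\in V_\nu\mid E_jv=0\text{ for all }j\in X\}$.

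\begin{rema}\label{rem:types}
Other modules differ from these only by signs. For $\sigma\in\{\pm1\}^X$, multiplying $F_j$ and $K_j$ by $\sigma_j$ for $j\in X$ defines an automorphism of $U$. It fixes $B_1$ and so acts on $\cB$. On a finite dimensional $\cB$-module the eigenvalues of the $K_j$ lie in $\pm q^{\Z}$, by the proof of \cite[Proposition 2.3]{Jan96}. The common eigenvectors with given signs span a submodule. Hence every finite dimensional simple module is a twist of one of type $\one$. If $\mathrm{char}(k)\neq2$ then the $K_j$ act diagonalisably, and every finite dimensional module is a direct sum of twists of modules of type $\one$.
\end{rema}

\subsection{Serre relations up to lower order terms}
The following part of Letzter's relations is all that we shall use.

\begin{lem}\label{lem:Serre}
For all $j\in X$ we have
\begin{align*}
 [E_j,B_1]=0,\qquad S_{j1}(F_j,B_1)=0,\qquad S_{1j}(B_1,F_j)\in\cM.
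\end{align*}
\end{lem}

\begin{proof}
Define $j'\in X$ by $w_X\alpha_{j'}=-\alpha_j$, and put $a=(\alpha_1,\alpha_j)=(\alpha_1,\alpha_{j'})$. As $T=T_jT_{s_jw_X}$ and $s_jw_X\alpha_{j'}=\alpha_j$, we have
\begin{align*}
 T(E_{j'})=-F_jK_j,\qquad T(F_{j'})=-K_j^{-1}E_j,\qquad T(K_{j'})=K_j^{-1}.
\end{align*}
Moreover,
\begin{align}\label{eq:Kmoves}
 K_1E_j=q^{a}E_jK_1,\qquad K_1F_j=q^{-a}F_jK_1,\qquad K_jG=q^{-a}GK_j.
\end{align}
Applying $T$ to $[E_1,F_{j'}]=0$ shows that $GK_1$ commutes with $K_j^{-1}E_j$. By \eqref{eq:Kmoves} this means $[E_j,G]=0$, which gives the first relation.

Applying $T$ to the Serre relations between $E_1$ and $E_{j'}$ gives the Serre relations between $GK_1$ and $F_jK_j$. Move all factors $K_1$ and $K_j$ to the right. By \eqref{eq:Kmoves}, every monomial in one relation acquires the same power of $q$. Therefore
\begin{align*}
 S_{j1}(F_j,G)=0=S_{1j}(G,F_j).
\end{align*}
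As $S_{j1}$ is linear in its second argument, the second relation follows, and so does the third if $a=0$.

Now let $a=-1$. Only the mixed terms of $S_{1j}(B_1,F_j)$ survive, so it equals $-c_1Z$ with
\begin{align*}
 Z=(F_1G+GF_1)F_j-[2]F_1F_jG-[2]GF_jF_1+F_j(F_1G+GF_1).
\end{align*}
Put $H=GF_j-q^{-1}F_jG=q^{-1}[T(E_1),F_j]K_1^{-1}$. We have $F_j=-T(E_{j'}K_{j'})$, and \eqref{eq:Tij} gives $[E_1,E_{j'}K_{j'}]=T_{j'}^{-1}(E_1)K_{j'}$. Hence
\begin{align*}
 H=-q^{-1}T_w(E_1)K_j^{-1}K_1^{-1},\qquad\text{where }w=w_Xs_{j'}.
\end{align*}
Neither $w_X\alpha_1=\vep_0+\vep_1$ nor $w\alpha_1=\vep_0+\vep_1-\alpha_j$ equals $\alpha_1$. Write $\equiv$ for congruence modulo the subspace $\cM$. Since $K_1^{-1}F_1=q^2F_1K_1^{-1}$ and $K_j^{-1}F_1=q^{-1}F_1K_j^{-1}$, Lemma \ref{lem:commutator} yields
\begin{align*}
 GF_1\equiv q^2F_1G,\qquad HF_1\equiv qF_1H.
\end{align*}
These congruences may be multiplied by $F_j$ on either side. Substituting $GF_j=q^{-1}F_jG+H$ we find
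\begin{align*}
 (F_1G+GF_1)F_j&\equiv[2]F_1F_jG+q[2]F_1H,\\
 GF_jF_1&\equiv qF_jF_1G+qF_1H,\\
 F_j(F_1G+GF_1)&\equiv q[2]F_jF_1G.
\end{align*}
Thus $Z\equiv0$.
\end{proof}

\subsection{The associated graded module}
Let $V$ be a $\cB$-module generated by a vector $v\in V_\nu^+$. Let $\cF_dV$ be the span of the vectors $B_{i_1}\cdots B_{i_r}v$ in which at most $d$ indices are equal to $1$. Put $\cF_{-1}V=0$ and $\gr V=\bigoplus_{d\ge0}\cF_dV/\cF_{d-1}V$.

\begin{lem}\label{lem:gr}
The subspaces $\cF_dV$ are $\cM$-submodules with union $V$. The space $\gr V$ is a $U^-$-module, with $F_i$ acting as the operator of degree $\delta_{i1}$ induced by $B_i$. It is generated by the class $\overline v\in\cF_0V$ of $v$.
\end{lem}

\begin{proof}
Clearly $\cF_dV$ is stable under $F_j$ and $K_j^{\pm1}$ for $j\in X$. It is stable under $E_j$ because $E_jv=0$ and $[E_j,B_i]=\delta_{ij}(K_j-K_j^{-1})/(q-q^{-1})$ for all $i\in I$. As $B_1\cF_dV\subset\cF_{d+1}V$, the union is a $\cB$-submodule, and hence equals $V$.

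The elements $S_{il}(B_i,B_l)$ with $i\neq1$ vanish, by the relations of $\cM$ and Lemma \ref{lem:Serre}. The element $S_{1j}(B_1,B_j)$ has positive degree in $B_1$, but it lies in $\cM$ and so preserves each $\cF_dV$. Hence the induced operators satisfy all Serre relations. The last claim holds by the definition of $\cF_dV$.
\end{proof}

\section{Finite dimensional representations of $\cB$}
We establish three properties of the restriction of a simple $U$-module to $\cB$: it is generated by a known weight, this weight occurs in each nonzero submodule, and it is projective in a truncated category. The classification in Section \ref{sec:classification} is a formal consequence. In Section \ref{sec:Verma} we compare the outcome with the Verma modules of \cite{KS}.

\subsection{Restrictions of simple $U$-modules}
Fix $m\in\frac12\N_0$ and $\nu\in P^+_{2N-2}\cap P(m)$. Let $V(m;\nu)$ be the simple $U$-module of highest weight $(m;\nu)$, and let $v_{m,\nu}$ be a highest weight vector. As a $\cB$-module, $V(m;\nu)$ is of type $\one$ with character $\phi_{m,\nu}$, and $v_{m,\nu}\in V(m;\nu)^+_\nu$.

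We call the $\vep_0$-coordinate of a $U$-weight its \emph{level}. The levels occurring in $V(m;\nu)$ lie in $m-\N_0$. The algebra $\cM$ preserves the level, $F_1$ lowers it by one, and $G$ raises it by one.

\begin{lem}\label{lem:cyclic}
\begin{enumerate}
\item The vector $v_{m,\nu}$ generates $V(m;\nu)$ as a $\cB$-module.
\item Every nonzero $\cB$-submodule $W\subset V(m;\nu)$ satisfies $W_\nu\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The subspace of level $m-d$ is spanned by the vectors $F_{i_1}\cdots F_{i_r}v_{m,\nu}$ with exactly $d$ indices equal to $1$. Such a vector differs from $B_{i_1}\cdots B_{i_r}v_{m,\nu}$ by terms of higher level. The claim follows by induction on $d$.

(2) Let $t$ be the highest level at which some element of $W$ has a nonzero component, and let $p$ be the projection onto level $t$. Then $W'=p(W)$ is a nonzero $\cM$-submodule. For $u\in W$, the component of $B_1u\in W$ at level $t+1$ is $-c_1Gp(u)$. As $c_1\neq0$, the choice of $t$ gives $GW'=0$. The element $K_1$ acts on $W'_\kappa$ by the scalar $q^{t-\kappa_1}$, so $T(E_1)W'=0$ as well.

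For $j\in X$ the automorphism $T_j^{-1}$ preserves $\cM$, and by \eqref{eq:Tij} it preserves the bimodule $\cM E_1\cM$. Hence $T^{-1}(E_1)\in\cM E_1\cM$, that is, $E_1\in\cM T(E_1)\cM$. It follows that $E_1W'=0$. An $\cM$-highest weight vector of $W'$ is therefore killed by all $E_i$, and so is a multiple of $v_{m,\nu}$. Thus $W'_\nu\neq0$. As $p$ is $\cM$-linear, also $W_\nu\neq0$.
\end{proof}

\subsection{Projectivity}
Let $\cC_m$ be the category of finite dimensional $\cB$-modules of type $\one$ all of whose weights lie in $P(m)$. It is closed under submodules, quotients and finite direct sums. It contains $V(m;\nu)$, because the set of $U$-weights of this module is invariant under the reflection $s_1$, which exchanges $\vep_0$ and $\vep_1$.

\begin{prop}\label{prop:proj}
For every $V$ in $\cC_m$ the map
\begin{align*}
 \Hom_{\cB}(V(m;\nu),V)\longrightarrow V^+_\nu,\qquad f\longmapsto f(v_{m,\nu})
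\end{align*}
is bijective. In particular, $V(m;\nu)$ is projective in $\cC_m$.
\end{prop}

\begin{proof}
Put $a_i=(m\vep_0+\nu,\alpha_i)$, so that $a_1=m-\nu_1$. Let $Y=\cB/J$, where $J$ is the left ideal generated by
\begin{align*}
 E_j,\quad K_j-q^{a_j}\quad(j\in X),\qquad B_i^{a_i+1}\quad(i\in I).
\end{align*}
Every $u\in V^+_\nu$ is killed by $J$. Indeed, $F_j^{a_j+1}u=0$ for $j\in X$ by Theorem \ref{thm:DJ} for $\cM$. Moreover, $B_1^{a_1+1}u=0$, since by \eqref{eq:B1weight} the weight of this vector has first coordinate $m+1$. Hence evaluation at $1+J$ identifies $\Hom_{\cB}(Y,V)$ with $V^+_\nu$.

For $V=V(m;\nu)$ we obtain a homomorphism $Y\to V(m;\nu)$ sending $1+J$ to $v_{m,\nu}$. It is surjective by Lemma \ref{lem:cyclic}(1). On the other hand, Lemma \ref{lem:gr} shows that $\gr Y$ is a quotient of $U^-/\sum_{i\in I}U^-F_i^{a_i+1}$. So $\dim Y\le\dim V(m;\nu)$ by \eqref{eq:presentation}, and the homomorphism is an isomorphism. This proves the first claim. The functor $V\mapsto V^+_\nu$ is exact on $\cC_m$ by complete reducibility over $\cM$, which proves the second.
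\end{proof}

\subsection{The classification}\label{sec:classification}
The next lemma splits off those simple modules which are already known.

\begin{lem}\label{lem:split}
Let $\Gamma\subset\Lambda(m,\nu)$. Suppose that for each $\kappa\in\Gamma$ there is a simple projective object $L(\kappa)$ of $\cC_m$ with character $\chi_\kappa$. Then
\begin{align*}
 V(m;\nu)\cong R\oplus\bigoplus_{\kappa\in\Gamma}L(\kappa),
\end{align*}
where $R$ is projective in $\cC_m$ and has character $\sum_{\kappa\in\Lambda(m,\nu)\setminus\Gamma}\chi_\kappa$.
\end{lem}

\begin{proof}
Let $\kappa\in\Gamma$. Since $\kappa\downarrow\nu$, the first identity in \eqref{eq:branching} and Theorem \ref{thm:DJ} for $\cM$ give $L(\kappa)^+_\nu\neq0$. So Proposition \ref{prop:proj} provides a surjection $V(m;\nu)\to L(\kappa)$. The $L(\kappa)$ are simple and pairwise non-isomorphic, so the combined map $V(m;\nu)\to\bigoplus_{\kappa\in\Gamma}L(\kappa)$ is surjective too. It splits because its target is projective. Its kernel $R$ is a direct summand of a projective object, and the second identity in \eqref{eq:branching} gives the character of $R$.
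\end{proof}

We can now prove the main result. Recall that the field $k$ is arbitrary.

\begin{thm}\label{thm:main}
For each $\lambda\in P^+_{2N-1}$ there is a finite dimensional simple $\cB$-module $L(\lambda)$ of type $\one$ with character $\chi_\lambda$. These modules are pairwise non-isomorphic, and every finite dimensional $\cB$-module of type $\one$ is a direct sum of copies of them. Moreover,
\begin{align}\label{eq:qbranching}
 V(m;\nu)|_{\cB}\cong\bigoplus_{\lambda\in\Lambda(m,\nu)}L(\lambda),\qquad
 L(\lambda)|_{\cM}\cong\bigoplus_{\nu:\,\lambda\downarrow\nu}V(\nu).
\end{align}
\end{thm}

\begin{proof}
Fix $m\in\frac12\N_0$. For each $\lambda$ in the finite set $P^+_{2N-1}\cap P(m)$ we construct a simple projective object $L(\lambda)$ of $\cC_m$ with character $\chi_\lambda$, by descending induction on $\lambda_1+\dots+\lambda_n$.

The set $\Lambda(m,\lambda)$ contains $\lambda$, and each of its other elements has a larger coordinate sum. By the induction hypothesis, Lemma \ref{lem:split} applies with $\nu=\lambda$ and $\Gamma=\Lambda(m,\lambda)\setminus\{\lambda\}$. It yields a projective direct summand $R$ of $V(m;\lambda)$ with character $\chi_\lambda$. In particular, $\dim R_\lambda=1$. As a quotient of $V(m;\lambda)$, the module $R$ is generated by $R_\lambda$, by Lemma \ref{lem:cyclic}(1). As $R$ is also a submodule of $V(m;\lambda)$, each of its nonzero submodules contains $R_\lambda$, by Lemma \ref{lem:cyclic}(2). Hence $R$ is simple, and we put $L(\lambda)=R$.

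Next take any $\nu\in P^+_{2N-2}\cap P(m)$ and apply Lemma \ref{lem:split} with $\Gamma=\Lambda(m,\nu)$. The complement has character zero, which proves the first formula in \eqref{eq:qbranching}. Every $V$ in $\cC_m$ is generated by its subspaces $V^+_\nu$ for such $\nu$. By Proposition \ref{prop:proj} it is a quotient of a direct sum of modules $V(m;\nu)$. Therefore $V$ is a direct sum of modules $L(\lambda)$.

The characters $\chi_\lambda$ are distinct, so the simple objects of $\cC_m$ are determined by their characters. As $\cC_m\subset\cC_{m+1}$, it follows that $L(\lambda)$ does not depend on $m$. Finally, a finite dimensional $\cB$-module of type $\one$ is the direct sum of two submodules, with weights in $\Z^n$ and in $(\frac12+\Z)^n$, and each of them lies in some $\cC_m$. The second formula in \eqref{eq:qbranching} follows from \eqref{eq:branching} and Theorem \ref{thm:DJ} for $\cM$.
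\end{proof}

By Remark \ref{rem:types}, if $\mathrm{char}(k)\neq2$ then all finite dimensional $\cB$-modules are semisimple, whatever their type.

\subsection{Comparison with Verma modules}\label{sec:Verma}
Define $b_1=B_1$ and $b_j=[F_j,b_{j-1}]_q$ for $2\le j\le n$. The element $b_j$ raises weights by $\vep_j$, and $b_n$ is the element called $B_{\beta_{N-1}}$ in \cite{KS}. The Verma module $M(\lambda)$ of \cite[Section 5.5]{KS} is the $\cB$-module generated by a vector $v_\lambda$ subject to the relations
\begin{align}\label{eq:Verma}
 E_jv_\lambda=0,\quad K_jv_\lambda=q^{(\lambda,\alpha_j)}v_\lambda\quad(j\in X),\qquad b_nv_\lambda=0.
\end{align}
The following statement completes the proof of Theorem A.

\begin{prop}\label{prop:Verma}
For $\lambda\in P^+_{2N-1}$ the module $M(\lambda)$ has a unique simple quotient, and this quotient is isomorphic to $L(\lambda)$.
\end{prop}

\begin{proof}
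The weights $\alpha_j$ for $j\in X$ and $\vep_n$ are positive roots of $\so(2N-1)$, and $L(\lambda)$ has character $\chi_\lambda$. So a nonzero vector of $L(\lambda)_\lambda$ satisfies \eqref{eq:Verma}, and $L(\lambda)$ is a quotient of $M(\lambda)$. It remains to show that $M(\lambda)_\lambda=kv_\lambda$, for then the sum of all proper submodules is proper.

For $2\le j\le n$ the element $E_j$ commutes with $b_{j-1}$, and $K_jb_{j-1}=qb_{j-1}K_j$. Hence $[E_j,b_j]=b_{j-1}K_j^{-1}$, and descending induction gives $b_jv_\lambda=0$ for $1\le j\le n$.

Extend $s_1\cdots s_n$ to a reduced expression of the longest element of the Weyl group. Let $F_{\beta_1},\dots,F_{\beta_r}$ be the corresponding root vectors of $U^-$. For $j\le n$ we have $\beta_j=\vep_0-\vep_j$ and $F_{\beta_j}=T_1\cdots T_{j-1}(F_j)$. Thus $F_{\beta_1}=F_1$, and $F_{\beta_j}=[F_j,F_{\beta_{j-1}}]_q$ for $2\le j\le n$ by \eqref{eq:Tij}. Consequently $F_{\beta_1},\dots,F_{\beta_n}$ kill the generator $\overline{v_\lambda}$ of the $U^-$-module $\gr M(\lambda)$ from Lemma \ref{lem:gr}.

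The monomials $F_{\beta_r}^{e_r}\cdots F_{\beta_1}^{e_1}$ span $U^-$ \cite[8.24]{Jan96}. So $\gr M(\lambda)$ is spanned by the monomials in $F_{\beta_{n+1}},\dots,F_{\beta_r}$ applied to $\overline{v_\lambda}$. The roots $\beta_{n+1},\dots,\beta_r$ are the $\vep_0+\vep_i$ with $1\le i\le n$ and the $\vep_i\pm\vep_j$ with $1\le i<j\le n$. Deleting $\vep_0$ turns them into positive roots of $\so(2N-1)$. Hence only the empty monomial contributes to the weight $\lambda$.
\end{proof}

\begin{rema}
The quotient of $M(\lambda)$ by the relations $F_j^{(\lambda,\alpha_j)+1}v_\lambda=0$ for $j\in X$ is a quotient of $V(\lambda_1;\lambda)$, by the proof of Proposition \ref{prop:proj}. It is therefore semisimple, and so equals $L(\lambda)$. This extends to all $k$ and $q$ one of the two presentations of $L(\lambda)$ in \cite[Theorem C]{KS}. The other one, in which a power of the short root vector replaces the power of $F_N$, is not needed for Theorems A and B and is not reproved here. The same applies to the PBW theorem for $\cB$ in \cite[Theorem A]{KS}.
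\end{rema}

\end{document}
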